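\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[authoryear,round]{natbib}
\usepackage{xcolor}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage[capitalize,nameinlink]{cleveref}
\makeatletter
\providecommand{\theHALG@line}{\thealgorithm.\arabic{ALG@line}}
\makeatother
\setlist{itemsep=2pt,topsep=4pt}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\LP}{\mathrm{LP}}

\title{A Simple Polynomial-Time Algorithm for\\ 3-EFX Allocations of Chores}
\author{Claude}
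\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider approximate envy-freeness up to any chore (EFX) for indivisible
chores and additive disutilities. \citet{Mur26} and \citet{QFLLC26} recently
showed that a $(3+\eps)$-EFX allocation can be found in time polynomial in the
input length and $1/\eps$. We give a much shorter proof, which also removes the
$\eps$: a $3$-EFX allocation can be computed in polynomial time.

The proof has two parts. First, repeated linear optimization over one fixed
polyhedron produces prices of at most one and a fractional allocation in which
every agent earns about two. Second, we round this allocation so that all
earnings lie between one and three, and remove the excess envy in a single pass
of swaps. The only outside tool is linear programming.
\end{abstract}

\section{Introduction}\label{sec:intro}

A group that has to share a list of unpleasant tasks would like to leave none
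of its members with grounds for complaint. We study this problem for
\textit{indivisible chores} and \textit{additive disutilities}. Each of $n$
agents assigns a positive cost to each of $m$ chores, and the disutility
$d_i(S)$ of a set $S$ to agent $i$ is the total cost of its members.

The classical requirement, \textit{envy-freeness} \citep{Foley67}, is that
nobody would rather do someone else's share. Indivisibility rules this out in
general. It even rules out \textit{envy-freeness up to any chore} (EFX), which
forgives envy that disappears whichever one chore the envious agent drops
\citep{HeTao26}. One therefore asks for a \textit{$\lambda$-EFX} allocation $X$,
in which $d_i(X_i\setminus\{j\})\le\lambda\, d_i(X_h)$ for all agents $i,h$ and
all $j\in X_i$, with $\lambda$ as small as possible.

\citet{ZW24} achieved $\lambda=O(n^2)$ in polynomial time. Constant factors came
first as existence theorems: \citet{GMQ25} obtained $\lambda=4$ from
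\textit{earning-restricted} (ER) market equilibria, and \citet{GM26} obtained
$\lambda=2$ from a theorem of \citet{Mahara26}. Then \citet{Mur26} and,
independently, \citet{QFLLC26} showed how to reach $\lambda=3+\eps$ in time
polynomial in the input length and $1/\eps$. Both approximate an ER
equilibrium, round it, and reallocate chores in several stages. We give a short
proof of their theorem in a slightly stronger form.

\begin{theorem}\label{thm:main}
Given positive rational additive disutilities, a $3$-EFX allocation can be
computed in time polynomial in the input length. In particular, so can a
$(3+\eps)$-EFX allocation, for every $\eps\in(0,1)$.
\end{theorem}

We keep the plan of pricing, rounding and swapping, which is due to
\citet{GMQ25}. Two observations make it shorter to carry out.

\paragraph{Computing Balanced Earnings.}
In an ER equilibrium, each agent performs only chores on which her ratio of
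disutility to price is smallest. We do not impose this on chores whose payment
has reached its cap, because the final swaps can handle such a chore wherever it
is placed. These chores may then be spread evenly over the agents, and it is
enough to equalize what the agents earn from the others. For this purpose the
linear programming iteration that \citet{CKMN24} designed for ordinary chore
markets works once the caps are added as constraints. Its analysis consists of
complementary slackness and the AM--GM inequality.

\paragraph{Swapping Several Chores at Once.}
After rounding, an agent may hold as many as three capped chores, whereas the
swap framework of \citet{GM26} lets her trade away only one. We let an agent
with $k$ capped chores trade them for the $k$ bundles she finds cheapest, where
every capped chore counts as a bundle by itself. The rest of her chores have
price at most $3-k$, so the factor is $(3-k)+k=3$ whatever $k$ is. The agents
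can take their turns in any order.

\subsection{Related Work}\label{sec:related}

\paragraph{\normalfont\textit{The two earlier proofs.}}
\citet{Mur26} runs mirror ascent on a max-min program with an entropy term,
solving a minimum-cost flow problem with logarithmic costs at each step. The
result is rounded by the four-phase procedure of \citet{GMQ25}, rearranged using
a moving price threshold, and passed to the swap theorem of \citet{GM26}.
\citet{QFLLC26} alternate a water-filling normalization of capped prices with
weight updates guided by minimum cuts. They round by a version of the method of
\citet{ST93} that leaves each agent at most two expensive chores, and finish
with a two-pass reallocation. Both proofs use a separate exact EFX algorithm
when $m\le2n$ \citep[see][]{KMS23}. Our proof needs no flow computation, entropy
estimate, price normalization, threshold or picking order, and the case of few
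chores takes two sentences. \citet{Mur26} also gives an FPTAS for ER equilibria
with equal earnings and arbitrary caps, which we neither use nor reprove.

\paragraph{\normalfont\textit{Chore markets.}}
Capping payments at half of an agent's earning comes from \citet{GMQ25}.
\Cref{alg:lp} is the greedy Frank--Wolfe method of \citet{CKMN24}, applied to
their dual-like Eisenberg--Gale program with caps added. As
\citet[Section~3.1]{Mur26} points out, such a capped program need not describe
ER equilibria. What we add is that its dual solutions nevertheless give all that
approximate EFX requires. The iteration is run only to inverse-polynomial
accuracy; computing exact equilibria of linear chore markets is CLS-complete
\citep{KMN26,LMTYZ26}.

\paragraph{\normalfont\textit{Rounding fractional assignments.}}
Rounding with an error of one job per machine goes back to \citet{LST90}, and
\citet{SV05} showed that the error in the upper bound can be kept slightly below
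one job. We shift weight along cycles and paths as in pipage and dependent
rounding \citep{AS04,GKPS06,KMPS09}. The potential that chooses the direction of
each shift lets us absorb the error of the iteration, and this is what removes
the $\eps$.

\paragraph{\normalfont\textit{Chore swaps.}}
Trading a single chore for another agent's whole bundle was introduced by
\citet{GMQ25} and made into a general framework by \citet{GM26}.
\citet{QFLLC26} extended it to agents with two expensive chores. These works
already use the two facts on which \cref{lem:swap} rests: an agent with one
chore is EFX, and enlarging a bundle creates no envy towards it. Our lemma is a
one-pass version of their arguments.

\paragraph{Organization of the Paper.}
After fixing notation in \cref{sec:prelim}, we compute the fractional allocation
in \cref{sec:lp} and turn it into a $3$-EFX allocation in \cref{sec:efx}.

\section{Preliminaries}\label{sec:prelim}

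\paragraph{Instances and allocations.}
The agents form a set $N$ of size $n$ and the chores a set $M$ of size $m$. The
input lists a rational number $d_{ij}>0$ for each $i\in N$ and $j\in M$. We write
$d_i(S)=\sum_{j\in S}d_{ij}$ and $R=\max_{i,j,j'}d_{ij}/d_{ij'}$. A
\textit{fractional allocation} is a matrix $x\in[0,1]^{N\times M}$ with
$\sum_ix_{ij}=1$ for every chore $j$. An \textit{allocation} is a partition
$X=(X_i)_{i\in N}$ of $M$, which we identify with its $0$--$1$ matrix.

\paragraph{Fairness notions.}
Agent $i$ is \textit{$3$-envy-free} in $X$ if $d_i(X_i)\le3d_i(X_h)$ for all
$h\in N$. She is \textit{$3$-EFX} if $d_i(X_i\setminus\{j\})\le3d_i(X_h)$ for all
$h\in N$ and $j\in X_i$, and $X$ is $3$-EFX if every agent is. An agent who is
$3$-envy-free, or who has at most one chore, is $3$-EFX. Multiplying $d_i$ by a
positive number affects neither notion.

\paragraph{Capped prices.}
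Given \textit{prices} $q\in(0,1]^M$, let $q(S)=\sum_{j\in S}q_j$, and call
$q(x_i)=\sum_jq_jx_{ij}$ the \textit{earning} of agent $i$ in $x$. Chore $j$ is
\textit{capped} if $q_j=1$.

\begin{definition}[Supporting prices]\label{def:support}
Weights $w\in\R_{>0}^N$ and prices $q\in(0,1]^M$ \textit{support} a fractional
allocation $x$ if, for all $i\in N$ and $j\in M$,
\begin{enumerate}[label=(\roman*)]
\item $q_j\le w_id_{ij}$, and
\item $x_{ij}>0$ implies that $q_j=w_id_{ij}$ or $q_j=1$.
\end{enumerate}
\end{definition}

Thus every agent finds each chore at least as costly as its price, and finds her
own uncapped chores exactly as costly as their prices.

\paragraph{Linear programming.}
Besides complementary slackness, we use two standard facts \citep{Schrijver86}.
If a rational linear program has a finite optimum and its feasible region
contains no line, then an optimal vertex and an optimal dual solution can be
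found in polynomial time. The encoding length of any vertex is polynomial in
that of the constraints.

\section{Computing Balanced Earnings}\label{sec:lp}

This section finds a supported fractional allocation in which all earnings are
close to two.

\begin{theorem}\label{thm:fractional}
If $m\ge2n$, then \cref{alg:lp} computes in polynomial time a fractional
allocation $x$ and a pair $(w,q)$ supporting it such that
\begin{equation}\label{eq:balanced}
 \sum_{i\in N}|q(x_i)-2|\le1.
\end{equation}
It solves $O(n^3\log(mR))$ linear programs.
\end{theorem}

\subsection{A Linear Program for Capped Prices}

Consider the polyhedron
\[
 \mathcal P=\Big\{(w,q)\in\R^N\times\R^M:\quad
 q_j\le w_id_{ij}\ \ \forall i,j,\qquad q_j\le1\ \ \forall j,\qquad
 \sum_jq_j\ge2n\Big\}.
\]
Since $m\ge2n$, it contains the point with $w_i=1/\min_jd_{ij}$ for all $i$ and
$q_j=1$ for all $j$. Summing the first constraint over $j$ shows that every point
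of $\mathcal P$ satisfies
\begin{equation}\label{eq:lower}
 w_i\ge 2n/d_i(M)>0\qquad(i\in N).
\end{equation}
Every coordinate is thus bounded on one side, so $\mathcal P$ contains no line.
For $v\in\R_{>0}^N$, define
\[
 \LP(v):\qquad\text{minimize }\ \sum_i w_i/v_i\ \text{ over }(w,q)\in\mathcal P.
\]
Its optimum is finite by \eqref{eq:lower}. Let $a_{ij},b_j,\mu\ge0$ be the dual
variables of the three kinds of constraints, in the order listed. The dual
constraints are
\begin{equation}\label{eq:dual}
 \sum_ja_{ij}d_{ij}=1/v_i\quad(i\in N),\qquad\qquad
 \sum_ia_{ij}+b_j=\mu\quad(j\in M).
\end{equation}
The first equation forces some $a_{ij}$ to be positive, and the second then gives
$\mu>0$.

\subsection{Computing the Fractional Allocation}

\Cref{alg:lp} feeds the optimal weights of each program into the objective of
the next. It stops when all weights change by nearly the same factor, and reads
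the allocation from the dual solution. The part $b_j/\mu$ of chore $j$ that the
variables $a_{ij}$ leave unassigned is shared equally.

\begin{algorithm}[ht]
\caption{Balanced earnings}\label{alg:lp}
\textbf{Input:} An instance with $m\ge2n$\\
\textbf{Output:} A fractional allocation $x$ satisfying \eqref{eq:balanced}, and
$(w,q)$ supporting it
\begin{algorithmic}[1]
\State $v_i\gets1/\min_jd_{ij}$ for every $i\in N$
\Loop
\State Find an optimal vertex $(w,q)$ and an optimal dual solution $(a,b,\mu)$ of $\LP(v)$
\State $z_i\gets w_i/v_i$ for every $i\in N$
\If{$\max_iz_i\le\big(1+\frac1{2n}\big)\min_iz_i$}
\State \Return $(w,q)$ and $x$, where $x_{ij}=(a_{ij}+b_j/n)/\mu$
\EndIf
\State $v\gets w$
\EndLoop
\end{algorithmic}
\end{algorithm}

\begin{lemma}[Correctness]\label{lem:correct}
If \cref{alg:lp} stops, then $x$ is a fractional allocation that is supported by
$(w,q)$ and satisfies \eqref{eq:balanced}.
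\end{lemma}
\begin{proof}
By \eqref{eq:dual}, $\sum_ix_{ij}=1$ for every $j$. Complementary slackness and
$\mu>0$ give
\[
 a_{ij}>0\ \Rightarrow\ q_j=w_id_{ij},\qquad
 b_j>0\ \Rightarrow\ q_j=1,\qquad \sum_jq_j=2n.
\]
This proves condition (ii) of \cref{def:support}. As every chore has some
$x_{ij}>0$, it also shows that $q_j>0$. Condition (i) and the bound $q_j\le1$
hold throughout $\mathcal P$.

The same implications and \eqref{eq:dual} give
\[
 \mu\cdot q(x_i)=w_i\sum_ja_{ij}d_{ij}+\frac1n\sum_jb_j=z_i+\frac1n\sum_jb_j.
\]
The last term is nonnegative and does not depend on $i$. By the stopping rule,
the largest earning is therefore at most $1+\frac1{2n}$ times the smallest. The
earnings average $2$, so the smallest is at most $2$, and they all lie in an
interval of length $1/n$ that contains $2$. This implies \eqref{eq:balanced}.
\end{proof}

\subsection{Counting the Iterations}

\begin{lemma}[Progress]\label{lem:progress}
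In every iteration that does not stop,
$\prod_iw_i\le\big(1-(4n+1)^{-2}\big)\prod_iv_i$.
\end{lemma}
\begin{proof}
The vector $v$ is the weight vector of a point of $\mathcal P$, and this point
has value $n$ in $\LP(v)$. Hence $\sum_iz_i\le n$. Let $s$ and $t$ be the largest
and smallest of the $z_i$. Since $s>(1+\frac1{2n})t$, we have
$\frac{s-t}{s+t}>\frac1{4n+1}$, and so
\[
 st=\Big(1-\Big(\frac{s-t}{s+t}\Big)^2\Big)\Big(\frac{s+t}2\Big)^2
 \le\big(1-(4n+1)^{-2}\big)\Big(\frac{s+t}2\Big)^2.
\]
Replacing both $s$ and $t$ by their mean leaves $n$ positive numbers with sum at
most $n$, whose product is at most one by AM--GM. Thus
$\prod_iz_i\le1-(4n+1)^{-2}$.
\end{proof}

\begin{proof}[\bf Proof of \cref{thm:fractional}]
Each $v_i$ starts at $1/\min_jd_{ij}$, and by \eqref{eq:lower} it never drops
below $1/(m\max_jd_{ij})$. So $\prod_iv_i$ decreases by a factor of at most
$(mR)^n$ in total. By \cref{lem:progress}, at most $(4n+1)^2n\ln(mR)$ iterations
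fail to stop, and this number is polynomial in the input length. After the first
iteration, $v$ is always part of a vertex of the fixed polyhedron $\mathcal P$, so
all the linear programs have polynomial encoding length. \Cref{lem:correct}
completes the proof.
\end{proof}

\section{Computing a 3-EFX Allocation}\label{sec:efx}

We now convert the fractional allocation into a fair integral one.

\begin{theorem}\label{thm:conversion}
Given a fractional allocation $x$ satisfying \eqref{eq:balanced} and a pair
$(w,q)$ supporting it, we can compute in polynomial time an allocation in which
every agent has a single chore or is $3$-envy-free.
\end{theorem}

\subsection{Rounding the Fractional Allocation}

\begin{lemma}[Rounding]\label{lem:round}
Given $q\in(0,1]^M$ and a fractional allocation $x$ satisfying
\eqref{eq:balanced}, we can compute in polynomial time an allocation $Y$ with
$Y_i\subseteq\{j:x_{ij}>0\}$ and $1\le q(Y_i)\le3$ for every $i$.
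\end{lemma}
\begin{proof}
Let $G$ be the bipartite graph of the pairs $(i,j)$ with $0<x_{ij}<1$. We change
$x$ only on edges of $G$, until no edge is left. The earning of agent $i$ lies in
the interval
\[
 I_i=\big[\,q(\{j:x_{ij}=1\}),\ q(\{j:x_{ij}>0\})\,\big],
\]
which can only shrink under such changes. Let $U$ be the set of agents with
$I_i\not\subseteq[1,3]$; it too can only shrink. We maintain the inequality
\begin{equation}\label{eq:potential}
 \sum_{i\in U}|q(x_i)-2|\le1,
\end{equation}
which holds initially by \eqref{eq:balanced}. Once $x$ is integral, each $I_i$ is
the single point $q(x_i)$, and an agent in $U$ would contribute more than one to
\eqref{eq:potential}. So $U$ is then empty, as required.

Suppose that $G$ has an edge. No chore has degree one, since its shares sum to
one. Hence $G$ contains a cycle, or a path whose two ends are agents of degree
one. On the edges $(i,j)$ of this cycle or path, alternately add $\theta/q_j$ to
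$x_{ij}$ and subtract $\theta/q_j$ from it. This preserves the total share of
every chore and the earning of every agent other than the ends of a path. The
values of $\theta$ that keep all entries in $[0,1]$ form a closed interval around
zero, and at each of its endpoints some edge leaves $G$.

If an end $i$ of the path belongs to $U$, then $I_i$ has length at most one and is
not contained in $[1,3]$. So $2\notin I_i$, and the sign of $q(x_i)-2$ is the same
for all these $\theta$. The sum in \eqref{eq:potential}, taken over the current
set $U$, is therefore an affine function of $\theta$. Move to an endpoint at which
it is no larger than at zero. This preserves \eqref{eq:potential} and removes an
edge.

There are at most $nm$ steps. Let $D$ be a common denominator of the initial
numbers $q_j$ and $q_jx_{ij}$. In each step $|\theta|$ equals some $q_jx_{ij}$ or
$q_j-q_jx_{ij}$, so all the numbers $q_jx_{ij}$ remain multiples of $1/D$ in
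$[0,1]$. The running time is thus polynomial.
\end{proof}

\subsection{Swapping and Merging}

\begin{lemma}[Swaps]\label{lem:swap}
Given an allocation $Y$ supported by $(w,q)$ with $1\le q(Y_i)\le3$ for every $i$,
we can compute in polynomial time an allocation in which every agent has a single
chore or is $3$-envy-free.
\end{lemma}
\begin{proof}
Multiply each $d_i$ by $w_i$, so that $d_i(S)\ge q(S)$ for every $S\subseteq M$.
Let $k_i$ be the number of capped chores in $Y_i$, and let $S_i$ be the set of its
other chores. By \cref{def:support},
\begin{equation}\label{eq:rest}
 d_i(S_i)=q(S_i)\le3-k_i.
\end{equation}

We maintain a family of disjoint sets of chores, called \textit{piles}, each held
by an agent. Initially, an agent with $k_i=0$ holds the single pile $Y_i$ and is
\textit{settled}. An agent with $k_i\ge1$ holds each of her capped chores as a
separate pile, puts $S_i$ aside, and is \textit{waiting}. The waiting agents take
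one turn each, in any order. The turn of agent $i$ is as follows.
\begin{quote}
She chooses the $k_i$ piles of least disutility to her, among all piles including
her own. For each chosen pile held by someone else, she gives its holder one of
her own unchosen piles in exchange. She then merges the chosen piles and $S_i$ into
one pile, keeps it, and becomes settled.
\end{quote}
We claim that the following hold at the start and after every turn.
\begin{enumerate}[label=(\alph*)]
\item Every pile has price at least one, and hence disutility at least one to
every agent.
\item Each waiting agent $h$ holds exactly $k_h$ piles, each a single chore.
\item Each settled agent $h$ holds one pile $P$. Either $P$ is a single chore, or
$d_h(P)\le3d_h(Q)$ for every other pile $Q$.
\end{enumerate}
At the start, (a) and (b) are immediate, and (c) follows from (a) and
\eqref{eq:rest}.

Consider the turn of agent $i$. By (b), she has as many unchosen piles as there are
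chosen piles held by others, so the exchanges are possible, and all that she hands
out are single chores. Thus (b) is preserved, and so is (c) for any settled agent
whose pile is taken. Piles change only by merging. This preserves (a), and it
preserves (c) for the other settled agents.

It remains to check (c) for the new pile $P$ of agent $i$. Any other pile $Q$ was
available and not chosen, so each chosen pile has disutility at most $d_i(Q)$ to
her. Using \eqref{eq:rest}, $k_i\le3$ and $d_i(Q)\ge1$, we obtain
\[
 d_i(P)\le(3-k_i)+k_i\,d_i(Q)\le3\,d_i(Q).
\]
This proves the claim. After at most $n$ turns, all agents are settled and every
chore lies in a pile. By (c), the piles form the required allocation.
\end{proof}

\subsection{Completing the Proof}

\begin{proof}[\bf Proof of \cref{thm:conversion}]
The allocation $Y$ from \cref{lem:round} uses only pairs with $x_{ij}>0$, so it is
supported by $(w,q)$. Apply \cref{lem:swap} to it.
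\end{proof}

\begin{proof}[\bf Proof of \cref{thm:main}]
If $m\le n$, give each agent at most one chore. If $n<m<2n$, give each agent one or
two chores and apply \cref{lem:swap} with $w_i=1/\min_jd_{ij}$ and $q_j=1$, which
support every allocation. If $m\ge2n$, apply \cref{thm:fractional} and then
\cref{thm:conversion}. In each case we obtain, in polynomial time, an allocation in
which every agent has at most one chore or is $3$-envy-free. It is $3$-EFX, and
hence $(3+\eps)$-EFX for every $\eps>0$.
\end{proof}

\begin{remark}[Zero disutilities]
\Cref{thm:main} extends to nonnegative disutilities by a perturbation like that of
\citet{QFLLC26}. Scale each $d_i$ to be integral and add $1/(4m)$ to every entry. A
$3$-EFX allocation of the perturbed instance satisfies
$d_i(X_i\setminus\{j\})\le3d_i(X_h)+3/4$ for the integral disutilities, and the term
$3/4$ can be dropped by integrality.
\end{remark}

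\section{Conclusions}\label{sec:conclusion}

A $3$-EFX allocation of additive chores can be computed by a sequence of linear
programs, one rounding procedure, and one pass of swaps. The factor three arises
because rounding can move an earning of two by one price in either direction. We do
not know whether a polynomial-time algorithm can attain a smaller constant, such as
the factor two known to be achievable by \citet{GM26}.

\paragraph{Statement of AI Use.}
The proofs and the text of this paper were produced by an AI system. They have not
been refereed or formally verified.

\end{document}
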